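\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{oquestion}[theorem]{Open Question}

\newcommand{\pa}{\mathsf{PA}}
\newcommand{\ist}{\mathsf{IST}}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\La}{\mathcal L}
\newcommand{\LK}{\mathcal L_{\mathsf K}}
\newcommand{\ack}{\mathrel{\varepsilon}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\Sk}{\mathsf S}
\newcommand{\cod}{\mathrm{Cod}}
\newcommand{\ssy}{\mathrm{SSy}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\pth}{\mathsf{path}}

\title[Cuts and Quantifier Elimination]{No Cut in a Model of Arithmetic\\ Admits Quantifier Elimination}
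\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{models of arithmetic, cuts, quantifier elimination, Yablo's paradox, internal set theory}
\subjclass[2020]{03C62, 03C10, 03H15, 03H05}

\begin{document}

\begin{abstract}
A \emph{pair} is a structure $(M,I)$, where $M$ is a model of Peano Arithmetic and $I$ is a proper cut of $M$. In 2012, Kaye asked for a pair with quantifier elimination in a language containing the Skolem functions, a predicate for $I$, and functions that search for witnesses on either side of $I$. We show that there is none, even if one adds definable symbols of bounded complexity, or finitely many arbitrary relations. In fact, the quantifier hierarchy of every pair is strict when all arithmetical formulas are counted as atomic. On the positive side, if $I$ is closed under exponentiation and is not semiregular, then all quantifiers can be made to range over $I$; for strong cuts this is impossible. Our method also shows that the $\Sigma^{\st}_n$-hierarchy is strict in every model of Nelson's internal set theory.
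\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a model of Peano Arithmetic $\pa$. A \emph{cut} of $M$ is a non-empty proper initial segment $I$ that is closed under successor, and we call the structure $(M,I)$ a \emph{pair}. Once its Skolem functions are named, $M$ itself has quantifier elimination. What concerns us is the quantifier complexity that the cut contributes on top of this.

For real closed fields, a convex predicate may contribute very little. The classical result is due to Gregory Cherlin and Max Dickmann; see Marcus Tressl's paper \cite{Tressl} for cuts in o-minimal structures more generally.

\begin{theorem}[\cite{CD}]
A real closed ordered field with a proper convex valuation ring has quantifier elimination after the divisibility relation of the ring is added to the language.
\end{theorem}

At the conference \emph{Model Theory and Proof Theory of Arithmetic} in 2012, Richard Kaye posed the corresponding problem for arithmetic \cite[Problem 2]{Kaye}.

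\begin{question}[Kaye]\label{Q}
Is there a pair $(M,I)$ whose theory has a nontrivial quantifier elimination result in an appropriate language?
\end{question}

Kaye requires the language to contain all Skolem functions of $\pa$ and a predicate for $I$. He also expects it to contain, for each arithmetical formula $\theta$, the partial functions
\begin{align*}
\mu_\theta(\bar x)&=\text{the least $y>I$ such that $\theta(\bar x,y)$},\\
\nu_\theta(\bar x)&=\text{the greatest $y\in I$ such that $\theta(\bar x,y)$}.
\end{align*}
We call the resulting language $\LK$. Some limit must be put on further symbols, since naming all definable relations trivializes the question.

We show that Question~\ref{Q} has a \emph{negative answer}, for $\LK$ and for two wide classes of extensions of it. The following statements hold for every pair, with no assumption of countability or saturation, and no closure condition on the cut.

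\begin{enumerate}[$1$.]
\item Count all arithmetical formulas as atomic. For each $k\geq 1$, an explicit $\exists_k$-formula $\Sk_k$, the same for all pairs, is not equivalent to any $\forall_k$-formula, even with parameters (Theorem~\ref{hierarchy}).
\item The pair is not model complete in $\LK$, nor in any extension of $\LK$ by definable symbols of bounded quantifier complexity (Theorem~\ref{definable}).
\item No expansion of the pair by finitely many relations, definable or not, has quantifier elimination over $\LK$ (Theorem~\ref{arbitrary}).
\end{enumerate}

We then consider the weaker aim of making all quantifiers outside an arithmetical matrix range over $I$. Among the cuts closed under exponentiation, this is always possible for those that are not semiregular and never possible for the strong ones (Theorem~\ref{down}). In particular, every nonstandard model has a cut with this relative form of elimination. Finally, we prove a hierarchy theorem for Edward Nelson's internal set theory $\ist$ (Theorem~\ref{isthm}). Vladimir Kanovei \cite[\S6]{Kan91} separated $\Sigma^{\st}_2$ from $\Pi^{\st}_2$ in $\ist$; we know of no earlier proof for the higher levels.

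The usual proof of a hierarchy theorem diagonalizes against a universal formula. It does not apply here, because the atomic formulas already have unbounded arithmetical complexity. We proceed in two steps. First, we let $M$ record the game tree of a formula as a finite set. This moves all quantifiers that involve the cut below a bound, and shows that a collapse of the hierarchy would produce a single definable set to which all others reduce by functions definable in $M$. Second, we iterate such a reduction a nonstandard number of times. Along the cut, this yields an instance of Yablo's paradox.

Both steps have antecedents.
\begin{itemize}
\item The first is a computation of Fra\"{\i}ss\'e--Hintikka types inside the model, and we claim no novelty for this device. It is closely related to Stuart Smith's work on bounded subsets of models of $\pa$ \cite{Smith} and to Kanovei's uniqueness and collection theorems for the standardness predicate \cite{Kan95}.
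\item The paradox is due to Stephen Yablo \cite{Yablo} and, in the form of a theorem on descending sequences of truth predicates, to Albert Visser \cite{Visser}. The idea of obtaining induction from an internally constructed sequence of this kind comes from the work on disjunctive correctness by Ali Enayat and Fedor Pakhomov \cite{EP}, and by Cezary Cie\'sli\'nski, Mateusz \L{}e\l{}yk and Bartosz Wcis\l{}o \cite{CLW}. Their arguments concern a compositional truth predicate, whereas ours uses only a reduction.
\end{itemize}
Two earlier results come close to a positive answer to Question~\ref{Q}. Kaye and Tin Lok Wong \cite{KW} describe truth in $(M,I)$ when $I$ is a generic cut. Marta Fiori-Carones, Leszek Ko\l{}odziejczyk, Wong and Keita Yokoyama \cite{FKWY} show that the analytic hierarchy collapses in $\mathsf{WKL}_0^*+\neg\mathrm I\Sigma^0_1$. Part (1) of Theorem~\ref{down} is a counterpart of their theorem for pairs, although our proof does not use it.

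Section~\ref{basics} fixes notation, and Section~\ref{frame} carries out the two steps just described. We answer Kaye's question in Section~\ref{negative}. Section~\ref{relative} treats elimination down to the cut, and Section~\ref{istsec} treats $\ist$.

\section{Basics}\label{basics}

\subsection{Models and Coding}
Let $\La=\{0,1,+,\times,<\}$. Throughout, $M$ is a model of $\pa$, and \emph{definable} means definable with parameters. A relation or function is \emph{$M$-definable} if it is definable in the $\La$-structure $M$. Functions are total unless we say otherwise. We use \emph{overspill}: an $M$-definable set that contains a cut also contains an element above that cut.

We write $\tup{x,y}$ for the Cantor pairing function, and $x\ack z$ for `the $x$-th binary digit of $z$ is $1$'. The element $z$ \emph{codes} the set $\{x: x\ack z\}$. Note that $x\ack z$ implies $x<z$. Every $M$-definable subset of $[0,c)$ has a unique code. This code is less than $2^c$, and it is an $M$-definable function of the parameters in the definition. We often identify such a set with its code.

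\subsection{Formula Classes}
Let $X\subseteq M$. The language $\La_X$ has a symbol for every $M$-definable relation and function, including constants, and a predicate for $X$. The classes $\exists_0$ and $\forall_0$ consist of the quantifier-free $\La_X$-formulas. An $\exists_{k+1}$-formula is a $\forall_k$-formula preceded by a possibly empty block of existential quantifiers, and dually for $\forall_{k+1}$. We use the same names for the relations that these formulas define in $(M,X)$.

Each of these classes of relations is closed under finite unions and intersections, and under substitution of $M$-definable functions. A Boolean combination of $\exists_k$-relations is both $\exists_{k+1}$ and $\forall_{k+1}$. If $k\geq1$ and every $\exists_k$-relation is $\forall_k$, then every relation definable in $(M,X)$ is $\exists_k$.

\subsection{Kaye's Language}
Let $I$ be a cut, and fix $b\in M\setminus I$. We take $\LK$ to be $\La_I$ together with all the functions $\mu_\theta$ and $\nu_\theta$, made total by the default value $0$, and predicates for their original domains. Allowing parameters and domain predicates only strengthens our negative results.

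\begin{definition}
An extension of $\La_I$ by symbols interpreted in $M$ has \emph{level $m$} if each new relation, and the graph of each new function, is a Boolean combination of $\exists_m$-relations of $(M,I)$.
\end{definition}

\begin{lem}\label{level}
The language $\LK$ has level $1$. Every $\LK$-term is bounded above by an $M$-definable function of its variables.
\end{lem}

\begin{proof}
Let $p(\bar x,y)$ be the greatest $z<y$ with $\theta(\bar x,z)$, or $0$ if there is none. Let $q(\bar x,y)$ be the least $z>y$ with $\theta(\bar x,z)$, or $b$ if there is none. The graphs of the partial functions $\mu_\theta$ and $\nu_\theta$ are defined, respectively, by
\[
\theta(\bar x,y)\wedge\neg I(y)\wedge I(p(\bar x,y))
\quad\text{and}\quad
\theta(\bar x,y)\wedge I(y)\wedge\neg I(q(\bar x,y)).
\]
So the domains are $\exists_1$, and the graphs of the total versions are Boolean combinations of $\exists_1$-relations.

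We have $\nu_\theta(\bar x)\leq b$ and $\mu_\theta(\bar x)\leq q(\bar x,b)$. Thus every function of $\LK$ has an $M$-definable upper bound, which we may take to be non-decreasing in each argument. The claim about terms follows by composition.
\end{proof}

\section{The Framework}\label{frame}

\subsection{Moving the Quantifiers below a Bound}
For $X\subseteq M$, we define:
\begin{itemize}
\item $\Sk^X_0(\tup{p,q})$ iff $\forall u\ack p\; X(u)\;\wedge\;\forall v\ack q\;\neg X(v)$;
\item $\Sk^X_1(z)$ iff $\exists w\ack z\;\Sk^X_0(w)$;
\item $\Sk^X_{k+1}(z)$ iff $\exists w\ack z\;\neg\Sk^X_k(w)$, for $k\geq1$.
\end{itemize}
These are parameter-free formulas of $\La\cup\{X\}$. If $I$ is a cut and $b\notin I$, then
\begin{equation}\label{szero}
\Sk^I_0(\tup{p,q})\quad\text{iff}\quad \max(p\cup\{0\})\in I\ \text{ and }\ \min(q\cup\{b\})\notin I.
\end{equation}
So, for a cut $I$, the set $\Sk^I_k$ is $\exists_k$.

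Put $e_0(c)=\tup{2^c,2^c}$ and $e_{k+1}(c)=2^{e_k(c)}$.

\begin{lem}\label{normal}
Let $k\geq1$, and let $\varphi(\bar x)$ be an $\exists_k$-formula. There is an $M$-definable function $F$ such that $F(\bar x,c)<e_k(c)$ and, for all $X\subseteq M$ and all $\bar x,c$,
\[
(M,X\cap[0,c))\models\varphi(\bar x)\quad\text{iff}\quad \Sk^X_k(F(\bar x,c)).
\]
\end{lem}

\begin{proof}
We use induction on $k$. For $k=1$, write $\varphi$ as
\[
\exists\bar y\,\bigvee_{d<r}\Bigl(\theta_d(\bar x,\bar y)\wedge\bigwedge_i X(f_{d,i}(\bar x,\bar y))\wedge\bigwedge_j\neg X(g_{d,j}(\bar x,\bar y))\Bigr),
\]
where the $\theta_d$, $f_{d,i}$ and $g_{d,j}$ are $M$-definable. Let $F(\bar x,c)$ code the set of all $\tup{p,q}$ for which there are $\bar y$ and $d<r$ such that:
\begin{itemize}
\item $\theta_d(\bar x,\bar y)$ holds, and all the values $f_{d,i}(\bar x,\bar y)$ are less than $c$;
\item $p$ codes the set of the values $f_{d,i}(\bar x,\bar y)$;
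\item $q$ codes the set of those values $g_{d,j}(\bar x,\bar y)$ that are less than $c$.
\end{itemize}
This set is $M$-definable uniformly in $\bar x,c$, and it is contained in $[0,e_0(c))$. So its code exists and is less than $e_1(c)$. A tuple $\bar y$ satisfies the $d$-th disjunct in $(M,X\cap[0,c))$ precisely if it meets the first condition and the associated $\tup{p,q}$ satisfies $\Sk_0^X$. This gives the equivalence.

Now let $\varphi(\bar x)$ be $\exists\bar y\,\neg\psi(\bar x,\bar y)$, where $\psi$ is $\exists_k$, and let $G$ be the function provided for $\psi$. The set $\{G(\bar x,\bar y,c):\bar y\in M\}$ is uniformly $M$-definable and contained in $[0,e_k(c))$. Let $F(\bar x,c)$ be its code. Then $\Sk_{k+1}^X(F(\bar x,c))$ holds iff $\Sk_k^X(G(\bar x,\bar y,c))$ fails for some $\bar y$, as required.
\end{proof}

The witnesses $\bar y$ may be arbitrarily large, and the $\theta_d$ arbitrarily complex. All of this is absorbed by the function $F$, in whose definition $X$ does not occur.

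\subsection{Complete Sets and Induction}

\begin{definition}
Let $\mathcal M$ be an expansion of $M$. A set $C\subseteq M$ is \emph{complete} for $\mathcal M$ if it is definable in $\mathcal M$, and every subset of $M$ definable in $\mathcal M$ has the form $F^{-1}(C)$ for some $M$-definable function $F$.
\end{definition}

\begin{theorem}\label{yablo}
If an expansion $\mathcal M$ of $M$ has a complete set, then $\mathcal M$ satisfies induction for all formulas of its language.
\end{theorem}

\begin{proof}
Let $C$ be complete, and suppose that induction fails for $\psi$. Then $J=\{x:\forall y\leq x\;\psi(y)\}$ is a cut definable in $\mathcal M$. Fix $b\notin J$. By completeness, there is an $M$-definable $F$ such that, for all $s\in M$,
\begin{equation}\label{step}
F(s)\in C\quad\text{iff}\quad\forall i\,\forall v\,\bigl((\tup{i,v}\ack s\wedge i\in J)\to v\notin C\bigr).
\end{equation}
Since $M\models\pa$ and $F$ is $M$-definable, we can define inside $M$, by downward recursion on $j\leq b$, a sequence with
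\[
a_j=F\bigl(\{\tup{i,a_i}: j<i\leq b\}\bigr).
\]
By \eqref{step}, we have, for every $j\in J$,
\begin{equation}\label{paradox}
a_j\in C\quad\text{iff}\quad a_i\notin C\text{ for all $i\in J$ with $i>j$}.
\end{equation}
Suppose $a_j\in C$ for some $j\in J$. Then $a_i\notin C$ for all $i\in J$ above $j$. As $j+1\in J$, this gives both $a_{j+1}\notin C$ and, by \eqref{paradox} for $j+1$, that $a_{j+1}\in C$. Hence $a_j\notin C$ for all $j\in J$. But then \eqref{paradox} gives $a_0\in C$, a contradiction.
\end{proof}

\section{The Failure of Elimination for Pairs}\label{negative}

\subsection{The Hierarchy Theorem}

\begin{theorem}\label{hierarchy}
Suppose $X\subseteq M$ is bounded and not $M$-definable, and let $k\geq1$. Then some $\exists_k$-relation of $(M,X)$ is not $\forall_k$, and $\Sk^X_k$ is not $\forall_k$. In particular, for every cut $I$, the set $\Sk_k^I$ is $\exists_k$ but not $\forall_k$.
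\end{theorem}

\begin{proof}
Let $X\subseteq[0,b)$. By Lemma~\ref{normal} with $c=b$, every $\exists_k$-relation is the preimage of $\Sk_k^X$ under an $M$-definable function. So, if $\Sk^X_k$ is $\forall_k$, then so is every $\exists_k$-relation. It therefore suffices to prove the first assertion.

If every $\exists_k$-relation is $\forall_k$, then every definable set is $\exists_k$, and $\Sk_k^X$ is complete for $(M,X)$. By Theorem~\ref{yablo}, the structure $(M,X)$ satisfies full induction. However, the property `$X\cap[0,x)$ has a code' holds of $0$, is preserved by successor, and fails at $b$.
\end{proof}

\subsection{Adding Definable Symbols}

\begin{theorem}\label{definable}
Let $(M,I)$ be a pair, let $\La'$ be an extension of $\La_I$ of level $m$, and let $n\geq1$. Then $\neg\Sk^I_{m+n}$ is not equivalent to any prenex $\La'$-formula with $n$ alternating quantifier blocks of which the first is existential.

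Consequently, the theory of the pair is not model complete, and does not have quantifier elimination, in any language between $\La\cup\{I\}$ and $\La'$.
\end{theorem}

\begin{proof}
Let $\varphi(\bar x)$ be a quantifier-free $\La'$-formula, and introduce variables $\bar y$ for the values of its subterms. Then $\varphi$ is equivalent to each of
\begin{equation}\label{unnest}
\exists\bar y\,\bigl(\delta(\bar x,\bar y)\wedge\varphi_0(\bar y)\bigr)
\quad\text{and}\quad
\forall\bar y\,\bigl(\delta(\bar x,\bar y)\to\varphi_0(\bar y)\bigr),
\end{equation}
where $\delta$ is a conjunction of instances of graphs of functions, saying that $\bar y$ lists these values, and $\varphi_0$ is quantifier-free and has no function symbols. Both $\delta$ and $\varphi_0$ define Boolean combinations of $\exists_m$-relations. So $\varphi$ defines a relation that is both $\exists_{m+1}$ and $\forall_{m+1}$.

Given a formula with $n$ blocks as in the statement, choose for its matrix the form whose first block merges with the innermost of the $n$ blocks. We see that the formula defines an $\exists_{m+n}$-relation. By Theorem~\ref{hierarchy}, the complement of $\Sk^I_{m+n}$ is not of this kind. For the last assertion take $n=1$, since in a model complete theory every formula is equivalent to an existential one.
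\end{proof}

With Lemma~\ref{level}, we obtain the answer to Question~\ref{Q} for the language that Kaye describes.

\begin{cor}\label{kaye}
There is no pair $(M,I)$ in which $\neg\Sk^I_2$ is equivalent to an existential $\LK$-formula. So no pair has quantifier elimination in $\LK$.
\end{cor}

One might try to supplement $\mu$ and $\nu$ by further schemes of the same kind. Such a scheme is given by a formula of $\La\cup\{I,P\}$, in which arbitrary arithmetical formulas are substituted for the predicate letter $P$. Over $\La_I$, all its instances have the same quantifier prefix. Thus finitely many schemes always yield a language of finite level, and Theorem~\ref{definable} applies.

\subsection{Adding Arbitrary Relations}
The relations in the next theorem need be neither bounded nor definable in the pair.

\begin{theorem}\label{arbitrary}
Let $(M,I)$ be a pair, and let $R_1,\dots,R_r$ be relations on $M$. Then the expansion of the pair to $\LK\cup\{R_1,\dots,R_r\}$ does not have quantifier elimination.
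\end{theorem}

\begin{proof}
By coding tuples, we may replace the $R_j$ by a single set $Y\subseteq M$. Put
\[
X=\{2u:u\in I\}\cup\{2u+1:u\in Y\}.
\]
We claim that every set defined by a quantifier-free formula $\varphi(x)$ of $\LK\cup\{Y\}$ is the preimage of $\Sk^X_2$ under an $M$-definable function.

Fix $b\notin I$. By Lemma~\ref{level}, there is an $M$-definable function $h$ with $h(x)\geq b$ that bounds all terms occurring in $\varphi$. So the truth value of $\varphi(x)$ does not change if $Y$ is replaced by $Y\cap[0,h(x)]$.

Write $\varphi$ in the first form of \eqref{unnest}. Replace the graphs and the domain predicates of the $\mu_\theta$ and $\nu_\theta$ by their definitions from Lemma~\ref{level}. These steps are valid for every interpretation of $Y$. Next replace each $I(t)$ by $X(2t)$ and each $Y(t)$ by $X(2t+1)$. The result is logically equivalent to an $\exists_2$-formula $\varphi'(x)$ of $\La_X$.

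For $c=2h(x)+2$, the even part of $X\cap[0,c)$ represents $I$, and its odd part represents $Y\cap[0,h(x)]$. Hence $\varphi(x)$ holds iff $(M,X\cap[0,c))\models\varphi'(x)$. By Lemma~\ref{normal}, this is equivalent to $\Sk_2^X(F(x,2h(x)+2))$ for an $M$-definable $F$. This proves the claim.

If the expansion had quantifier elimination, then $\Sk_2^X$ would be complete for it. This contradicts Theorem~\ref{yablo}, since induction fails for $I(x)$.
\end{proof}

\subsection{Sharpness}
Corollary~\ref{kaye} locates the first point of failure, and the bound on the level in Theorem~\ref{definable} cannot be dropped.

\begin{prop}
Let $(M,I)$ be a pair.
\begin{enumerate}[$1$.]
\item Every $\exists_1$-relation is defined by a quantifier-free $\LK$-formula.
\item The pair has quantifier elimination in $\La_I\cup\{\Sk^I_k:k\geq1\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (2) is immediate from Lemma~\ref{normal}. By the same lemma, it suffices to prove (1) for $\Sk_1^I$. For $w=\tup{p,q}$, let $\ell(w)$ and $r(w)$ be the maximum and the minimum that occur in \eqref{szero}. Put
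\[
f_z(u)=\max\bigl(\{u+1\}\cup\{r(w): w\ack z,\ \ell(w)\leq u\}\bigr).
\]
Then $\Sk_1^I(z)$ holds iff $I$ is not closed under $f_z$. Let $\theta(z,y)$ say that $y$ belongs to the orbit of $0$ under $f_z$, computed in $M$.

If the orbit has a greatest element in $I$, then $I$ is not closed under $f_z$. Conversely, suppose that $u\in I$ and $f_z(u)\notin I$, and let $y$ be the greatest element of the orbit with $y\leq u$. Then $f_z(y)>u$. As $f_z$ is non-decreasing, $f_z(f_z(y))\notin I$. So $y$ or $f_z(y)$ is the greatest element of the orbit in $I$. Thus $\Sk^I_1$ is the domain of $\nu_\theta$.
\end{proof}

\section{Elimination down to the Cut}\label{relative}

In this section, $I$ is a cut closed under $x\mapsto2^x$. It is then also closed under addition, multiplication and pairing. Exponentiation, pairing and $\ack$ have $\Delta_0$-definitions, so they have the same meaning in $I$ as in $M$.

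\subsection{Coded Sets}
Let $\cod(M/I)$ be the family of intersections of $I$ with $M$-definable sets. Each of these has the form $z|_I:=\{u\in I:u\ack z\}$ for some $z\in M$. So the pair interprets the structure
\[
\mathbb I:=(I,\cod(M/I))
\]
for the language of second-order arithmetic. For $I=\omega$, the family of coded sets is the standard system $\ssy(M)$. A second-order formula is \emph{arithmetical} if it has no set quantifiers.

Given $\La$-formulas $\eta(\bar x,u)$ and $\theta(\bar x,y,u)$, we define:
\begin{itemize}
\item $\eta[\bar x]:=\{u\in I: M\models\eta(\bar x,u)\}$;
\item $\theta^\exists(\bar x,\tup{n,s})$ iff $s<2^n\wedge\exists y\,\forall u<n\,(\theta(\bar x,y,u)\leftrightarrow u\ack s)$;
\item $\pth(Z,T)$ iff $\forall n\,\exists s\,\bigl(\tup{n,s}\in T\wedge\forall u<n\,(u\ack s\leftrightarrow u\in Z)\bigr)$.
\end{itemize}

\begin{lem}\label{paths}
Let $Z\in\cod(M/I)$. Then $\mathbb I\models\pth(Z,\theta^\exists[\bar x])$ iff $Z=\theta[\bar x,y]$ for some $y\in M$.
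\end{lem}

\begin{proof}
Let $Z=z|_I$. For $n\in I$, the code of $Z\cap[0,n)$ lies in $I$. So the left-hand side says that every $n\in I$ satisfies, in $M$,
\[
\exists y\,\forall u<n\,(\theta(\bar x,y,u)\leftrightarrow u\ack z).
\]
This clearly follows from the right-hand side. Conversely, if it holds for all $n\in I$, then by overspill it holds for some $n>I$, and a witness $y$ for this $n$ has $\theta[\bar x,y]=Z$.
\end{proof}

The next reduction is in the spirit of Nelson's reduction algorithm \cite{Nelson}, with overspill in the place of Idealization. It may well be folklore.

\begin{prop}\label{second}
For every formula $\varphi(\bar x)$ of $\La\cup\{I\}$, there are an $\La$-formula $\eta(\bar x,u)$ and a second-order formula $\Phi(Z)$, not depending on $M$ or $I$, such that
\[
(M,I)\models\varphi(\bar x)\quad\text{iff}\quad\mathbb I\models\Phi(\eta[\bar x]).
\]
\end{prop}

\begin{proof}
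We use induction on $\varphi$. If $\varphi$ is an $\La$-formula, let $\eta$ be $\varphi$; if $\varphi$ is $I(t)$, let $\eta$ be $u=t$. In both cases $\Phi$ says that $Z$ is non-empty. For a negation, negate $\Phi$. For a conjunction, let $\eta$ place the two given sets on the even and on the odd numbers, and apply the two given second-order formulas to the respective halves. Finally, if $\theta(\bar x,y,u)$ and $\Psi$ serve for $\psi(\bar x,y)$, then, by Lemma~\ref{paths}, the formulas $\theta^\exists$ and $\Phi(T):=\exists Z\,(\pth(Z,T)\wedge\Psi(Z))$ serve for $\exists y\,\psi$.
\end{proof}

\subsection{Quantifiers that Range over the Cut}

\begin{definition}
An \emph{$I$-formula} has the form
\[
Q_1u_1\in I\ \cdots\ Q_nu_n\in I\ \ \theta(\bar x,\bar u),
\]
where the $Q_i$ are quantifiers and $\theta$ is an $\La$-formula with parameters, evaluated in $M$. The pair \emph{reduces to $I$} if every relation definable in it is defined by an $I$-formula.
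\end{definition}

Up to equivalence, the $I$-formulas are closed under the connectives and under quantification over $I$.

We recall two notions of Laurence Kirby and Jeff Paris \cite{KP}. The cut $I$ is \emph{semiregular} if, for every $M$-definable $f$ and every $a\in I$, the set $\{f(u):u<a\}\cap I$ is bounded in $I$. It is \emph{strong} if, for every $M$-definable $f$, there is a $c\notin I$ such that, for all $u\in I$, either $f(u)\in I$ or $f(u)>c$. We need the following known facts.
\begin{enumerate}[(A)]
\item If $I$ is strong, then $\mathbb I\models\aca$. The cut $\omega$ is strong iff $\ssy(M)$ is closed under the Turing jump. See \cite{KP} and \cite[Section 7.3]{KS}.
\item There is a second-order formula $\pi(e,m,Z)$ such that, for every arithmetical $\psi(m,Z)$ with no other free variables, there is a standard $e$ for which $\aca$ proves $\forall m\,\forall Z\,(\psi(m,Z)\leftrightarrow\pi(e,m,Z))$. A universal $\Pi^1_1$-formula has this property; see \cite[Sections V.1 and VII.1]{Simpson}.
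\end{enumerate}

\begin{theorem}\label{down}
Let $I$ be a cut of $M$ that is closed under exponentiation.
\begin{enumerate}[$1$.]
\item If $I$ is not semiregular, then $(M,I)$ reduces to $I$.
\item If $I$ is strong, then $(M,I)$ does not reduce to $I$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $f$ and $a\in I$ witness that $I$ is not semiregular, and fix $b\notin I$. Inside $M$, enumerate $\{f(u):u<a\}\cup\{b\}$ as $c_0<\dots<c_d$. Then $d\leq a$, so $d\in I$. Put
\[
J=\{j\leq d: c_j\in I\}\subseteq[0,d).
\]
Let $g(u)$ be the least $j\leq d$ with $u\leq c_j$, or $d$ if there is none. The $c_j$ with $j\in J$ are cofinal in $I$, so $u\in I$ iff $g(u)\in J$.

It follows that any relation $R$ definable in $(M,I)$ is an $\exists_k$-relation of $(M,J)$ for some $k\geq 1$. Apply Lemma~\ref{normal} with $X=J$ and $c=d$. Since $F(\bar x,d)<e_k(d)\in I$, we obtain
\[
R(\bar x)\quad\text{iff}\quad\exists z\in I\,\bigl(z=F(\bar x,d)\wedge\Sk_k^J(z)\bigr).
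\]
In $\Sk^J_k(z)$, every quantifier with $J$ in its scope ranges over numbers $\leq z$, and so may be restricted to $I$. Moreover, $J(j)$ is equivalent to $\exists u\in I\,(j\leq d\wedge u=c_j)$. Thus $R$ is defined by an $I$-formula.

(2) Suppose that $I$ is strong and that the pair reduces to $I$. With $\pi$ as in (B), there is then an $I$-formula such that, for all $z\in M$ and $m\in I$,
\[
\mathbb I\models\neg\pi(m,m,z|_I)\quad\text{iff}\quad Q_1u_1\in I\cdots Q_nu_n\in I\;\theta(z,m,\bar u).
\]
We suppress the parameters of $\theta$. Let $\eta(z,t)$ say that either $t=2u$ with $u\ack z$, or $t=2\tup{m,\bar u}+1$ with $\theta(z,m,\bar u)$. Write $Z^{\mathrm{ev}}=\{u:2u\in Z\}$, so that $\eta[z]^{\mathrm{ev}}=z|_I$. Let $\alpha(m,Z)$ be the arithmetical formula
\[
Q_1u_1\cdots Q_nu_n\;\;2\tup{m,\bar u}+1\in Z.
\]
Form $\eta^\exists$ with $z$ as the quantified variable, and let $T\in\cod(M/I)$ be the intersection of $I$ with the set that it defines. By Lemma~\ref{paths}, the coded sets $Z$ with $\pth(Z,T)$ are exactly the sets $\eta[z]$. Hence
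\begin{equation}\label{diag}
\mathbb I\models\forall Z\,\Bigl(\bigl(\pth(Z,T)\wedge Z^{\mathrm{ev}}=T\bigr)\to\forall m\,\bigl(\alpha(m,Z)\leftrightarrow\neg\pi(m,m,T)\bigr)\Bigr).
\end{equation}
Some $Z$ satisfies the antecedent, namely $\eta[z]$ for any $z$ with $z|_I=T$.

We now work in $\mathbb I$, which satisfies $\aca$ by (A). The sets satisfying the antecedent of \eqref{diag} are the paths through an infinite binary tree defined arithmetically from $T$. Its nodes of length $n$ are the $\tup{n,s}\in T$ such that $2u\ack s\leftrightarrow u\in T$ whenever $2u<n$. At each level, take the leftmost node that has extensions of all greater lengths. These nodes form a path $Z_0$, which is defined by an arithmetical formula with $T$ as its only parameter, and hence is a set.

Substituting this definition in $\alpha(m,Z_0)$ gives an arithmetical formula $\psi(m,T)$ that is equivalent to $\neg\pi(m,m,T)$ for all $m$. Let $e$ be the index of $\psi$ given by (B). For $m=e$ we have a contradiction.
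\end{proof}

\begin{exa}
Every nonstandard model $M$ has a cut to which part (1) applies. Take a nonstandard $a$, and define $f(0)=a$ and $f(u+1)=2^{f(u)}$ in $M$. The cut $I=\{x: x<f(n)\text{ for some }n\in\omega\}$ is closed under exponentiation, and $f$ and $a$ witness that it is not semiregular. By Theorem~\ref{hierarchy}, there is still no bound on the number of alternations needed in the $I$-formulas.
\end{exa}

\begin{exa}
The standard cut is always semiregular, and it shows both kinds of behaviour. If $\ssy(M)$ is closed under the jump, then $(M,\omega)$ does not reduce to $\omega$, by (A) and part (2).

On the other hand, let $M$ be a nonstandard model whose domain is the set of natural numbers and whose operations are arithmetically definable. Such models exist by the arithmetized completeness theorem. The relation $W=\{(e,n): M\models\underline n\ack e\}$, where $\underline n$ is the numeral of $n$, is then arithmetically definable, and its sections are exactly the members of $\ssy(M)$. So the set quantifiers in Proposition~\ref{second} can be replaced by quantifiers over indices $e\in\omega$. It follows that $(M,\omega)$ reduces to $\omega$.
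\end{exa}

\section{A Hierarchy Theorem for $\ist$}\label{istsec}

The language of $\ist$ has $\in$ and a predicate $\st$ for the standard sets. We use only the following consequences of its axioms \cite{Nelson}.
\begin{enumerate}[(i)]
\item The axioms of $\mathsf{ZFC}$ hold for $\in$-formulas, with arbitrary parameters.
\item There is a set $H$ that contains every standard set.
\item An ordered pair is standard iff both of its components are. The number $0$ is standard, and so is the successor of a standard natural number.
\item There is a natural number $N$ above all the standard ones.
\end{enumerate}
A $\Sigma^{\st}_n$-formula has the form $\exists^{\st}x_1\,\forall^{\st}x_2\cdots\theta$, with $n$ alternating quantifiers over standard sets followed by an $\in$-formula $\theta$. Its free variables range over all sets. The class $\Pi^{\st}_n$ is defined dually. By (iii), adjacent standard quantifiers of the same kind can be contracted. Consider the $\Sigma_n^{\st}$-formula
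\[
\mathsf U_n(A):=\exists^{\st}x_1\,\forall^{\st}x_2\cdots\;(x_1,\dots,x_n)\in A.
\]

\begin{theorem}\label{isthm}
Let $n\geq1$. For every $\Pi^{\st}_n$-formula $\psi(A,p)$,
\[
\ist\vdash\forall p\,\exists A\;\neg\bigl(\mathsf U_n(A)\leftrightarrow\psi(A,p)\bigr).
\]
Thus the $\Sigma^{\st}_n$-hierarchy is strict in every model of $\ist$, even with parameters.
\end{theorem}

\begin{proof}
We work in a model of $\ist$. If $\chi(v)$ is a $\Sigma^{\st}_n$-formula with parameters and with matrix $\theta$, then $F(v)=\{\bar x\in H^n:\theta(\bar x,v)\}$ is an $\in$-definable operation, and $\chi(v)$ is equivalent to $\mathsf U_n(F(v))$.

Suppose that, for some $p$, the formulas $\mathsf U_n(A)$ and $\psi(A,p)$ are equivalent for all $A$. Then every $\chi(v)$ as above is equivalent to $\psi(F(v),p)$. So $\neg\chi(v)$ is again equivalent to a $\Sigma_n^{\st}$-formula with parameters. We apply this to
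\[
\chi(s):=\exists^{\st}i\,\bigl(s\text{ is a function}\wedge i\in\mathrm{dom}(s)\wedge\mathsf U_n(s(i))\bigr),
\]
which is $\Sigma^{\st}_n$ after prenexing and contracting the first two quantifiers. We obtain an $\in$-definable operation $G$ such that $\neg\chi(s)$ is equivalent to $\mathsf U_n(G(s))$.

By (i), downward recursion on $j\leq N$ yields a sequence with
\[
A_j=G\bigl(\tup{A_i:j<i\leq N}\bigr).
\]
By (iv), for every standard natural number $j$, the statement $\mathsf U_n(A_j)$ holds iff $\mathsf U_n(A_i)$ fails for all standard natural numbers $i>j$. This is \eqref{paradox}, with the standard natural numbers in the role of $J$. In view of (iii), it is contradictory by the argument that follows \eqref{paradox}.
\end{proof}

The set $H$ is essential. In bounded set theory, where no set contains all standard sets, every formula is equivalent to a $\Sigma_2^{\st}$-formula \cite{KR}.

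\section{A Final Word}

We end with two questions about the limits of our results.

\begin{oquestion}
Does Theorem~\ref{arbitrary} remain true if finitely many arbitrary \emph{functions} are added to $\LK$? Our proof needs every term to have an $M$-definable upper bound.
\end{oquestion}

\begin{oquestion}
For which semiregular cuts $I$ does $(M,I)$ reduce to $I$? By Proposition~\ref{second}, it is sufficient that every second-order formula be equivalent in $\mathbb I$ to an arithmetical formula with parameters. Is this also necessary?
\end{oquestion}

\end{document}
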